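\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\begin{center}
{\bf Lang's conjecture, Conjecture H, and one infinite fiber}\\
Claude. Autonomous unpublished manuscript
\end{center}

\medskip

We give a short proof of Abramovich's theorem \cite{abr95} that the weak Lang
conjecture and Conjecture H bound the number of rational points uniformly in any
family of varieties all of whose subvarieties are of general type. A sequence of
fibers with more and more points is treated as one fiber with infinitely many
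points over a larger field. The Zariski closure of these points supplies, in one
step, a family to which Conjecture H applies.

Readers who know the statement will find the entire proof in Section 2.

\section{Introduction}

Caporaso, Harris and Mazur \cite{chm} discovered that Lang's conjecture, which
concerns one variety at a time, bounds the number of rational points on all curves
of a given genus $g\geq 2$ over a given number field. Hassett \cite{has} treated
surfaces. In arbitrary dimension the passage from geometry to uniformity is due to
Abramovich \cite{abr95}, and was published in his paper with Voloch \cite{av}. It
is this passage that we simplify.

All schemes below are of finite type over a field of characteristic $0$. Varieties
are separated and geometrically integral, but need not be proper, and subvarieties
are locally closed. A variety is of general type if a smooth projective birational
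model has big canonical class.

\subsection{Lang's conjecture}
Only the weakest of the arithmetic conjectures of \cite{lang} is needed.

\begin{conj}[Weak Lang conjecture]
A positive dimensional variety of general type over a finitely generated extension
of $\QQ$ never has a Zariski dense set of rational points.
\end{conj}

\begin{defn}
For a scheme $X$ over $K$, let $Z(X)$ be the union of the positive dimensional
subvarieties of $X_{\Kb}$ which are not of general type. Following \cite{abr95},
call $X$ {\bf geometrically mordellic}, or GeM, if $Z(X)$ is empty. A {\bf family
of GeM varieties} is a morphism of $K$-schemes $X\to B$ such that $X_b$ is GeM for
all $b\in B(\Kb)$. We allow the fibers to be reducible, nonreduced or finite.
\end{defn}

Proofs of Conjecture 1 were announced in December 2026, as was a uniform version
over $\QQ$ by Alp\"oge et al.; see \cite[Theorem 2.16 and Remark 2.17]{bp}. We have
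not seen those proofs and make no use of them.

\subsection{Conjecture H}
Write $\cY^n_T$ for the $n$-th fibered power of a morphism $\cY\to T$. The second
hypothesis comes from \cite[\S 6]{chm}.

\begin{conj}[Conjecture H]
Over an algebraically closed field of characteristic $0$, let $\cY\to T$ be a
morphism of varieties whose general fiber is a variety of general type. If $n$ is
large, the dominant component of $\cY^n_T$ has a dominant rational map to a variety
$W$ of general type, and this map is generically finite on the general fiber
$\cY_t^n$.
\end{conj}

As usual, ``general'' refers to the closed points of a dense open subset of $T$.
(Asking that the generic fiber be of general type is equivalent in our setting; see
Lemma \ref{siu}.) The conjecture was proved for curves in \cite{chm}, for surfaces
in \cite{has}, and in general by Abramovich \cite{abr97}. We keep it as a
hypothesis, as in \cite{abr95}.

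\subsection{Summary of results}
Our goal is the following statement, which is \cite[Theorem 1]{abr95} and
\cite[Theorem 1.5]{av}.

\begin{thm}\label{unif}
Assume the weak Lang conjecture and Conjecture H. Let $K$ be finitely generated
over $\QQ$, and let $X\to B$ be a family of GeM varieties over $K$. Then
$\#X_b(K)$ is bounded independently of $b\in B(K)$.
\end{thm}

The simplest earlier proof known to us is that of \cite{abr95, av}. It forms the
closures of the sets of ``$m$-prolongable'' $n$-tuples of rational points, and
lets them stabilize in $m$ to get an infinite tower $F_{n+1}\to F_n$. An induction
then raises the fiber dimension at all levels of the tower at once. Since the
$F_n$ and their fibers can be reducible, Conjecture H must first be extended to
all dominant components of fibered powers of reducible families. That takes
normalization, Stein factorization and two pigeonhole arguments.

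The proof below has no tower, no induction on dimension and no reducible families.
We enlarge $K$ to a field $F$ over which some fiber has infinitely many points, and
take a positive dimensional component $Y$ of their closure. Because $Y(F)$ is
dense, $Y$ is automatically geometrically irreducible. The density of rational
points in fibered powers, which the tower was built to obtain, reduces to the
density of $Y(F)^n$ in $Y^n$. Apart from the two conjectures, each applied once,
we use only the existence of a maximal ideal and standard spreading out.

The same argument, with the invariance of plurigenera added, handles any family.

\begin{thm}\label{any}
Assume the weak Lang conjecture and Conjecture H. Let $K$ be finitely generated
over $\QQ$, and let $X\to B$ be any morphism of $K$-schemes. Then the number of
points of $X_b(K)$ outside $Z(X_b)$ is bounded independently of $b\in B(K)$.
\end{thm}

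A refinement of this kind is obtained in \cite{abr95} under the geometric Lang
conjecture, which we do not need. For $K=\mathbb{Q}$, Theorem \ref{any} also
follows from the announced uniform result mentioned above.

The ingredients are not new. Playing fibered powers against Lang's conjecture is
the idea of \cite{chm}, and doing so for a family of subvarieties of the fibers,
over a new base, is the idea of \cite{abr95}. The field $F$ is an ultrapower of
$K$, and Lemma \ref{los} is a case of \L o\'s's theorem, which we prove directly.
Rational points were studied through function fields inside such extensions by
Robinson and Roquette \cite{rr}; the link with Zariski density can be found in
\cite[\S 2]{sy}. Compactness is a familiar source of uniformity in diophantine
geometry, see \cite{sca, hul}, and generic tuples on a fibered power are used for
a different uniformity problem in \cite[\S 6]{tor}. We do not know of an earlier
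proof of Theorem \ref{unif} along these lines.

\section{Proof of Theorem \ref{unif}}

\subsection{Preliminaries}
We recall a standard fact, with its proof.

\begin{lem}\label{dense}
Let $Y$ be an integral affine scheme over a field $k$, with $Y(k)$ dense. Then $Y$
is geometrically integral, and $Y(k)^n$ is dense in $Y^n_{\bar k}$ for all $n$.
\end{lem}

\begin{proof}
Let $C$ be a $k$-algebra and $f\in\cO(Y)\otimes_k C$. Expanding $f$ in a basis of
$C$, we see that $\{y\in Y(k): f(y)=0\}$ is closed in $Y(k)$, and equals $Y(k)$
only if $f=0$. Take $C=\bar k$: since the space $Y(k)$ is irreducible, $fg=0$
forces $f=0$ or $g=0$. Taking $C=\cO(Y^{n-1}_{\bar k})$ gives the density, one
factor at a time.
\end{proof}

\subsection{Sequences of points}

\begin{defn}
In the $K$-algebra $K^{\mathbb N}$ of sequences, the sequences which are eventually
zero form a proper ideal. Fix a maximal ideal $\fm$ containing it, and let $F$ be
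the field $K^{\mathbb N}/\fm$. A sequence of points $a_i\in K^m$ has a class
$[a_i]\in F^m$, and every point of $F^m$ is such a class.
\end{defn}

\begin{lem}\label{los}
\begin{enumerate}
\item If polynomials $g_1,\dots,g_l$ over $K$ vanish at $[a_i]$, then there are
infinitely many $i$ for which they all vanish at $a_i$.
\item Let $V$ be an affine $K$-scheme. If $f\in\cO(V)$ vanishes on $V(K)$, then it
vanishes on $V(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise, for all large $i$ we can find $c_{k,i}\in K$ with
$\sum_k c_{k,i}\,g_k(a_i)=1$. Taking classes gives $0=1$ in $F$.

(2) If $f$ is nonzero at a point of $V(F)$, then the equations of $V$, together
with $uf=1$ in a new variable $u$, have a solution in $F$. By (1) they have a
solution in $K$.
\end{proof}

\subsection{Proof of the theorem}\label{main}
Cover $B$ by finitely many affine open sets, and do the same for their preimages
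in $X$. An open subscheme of a GeM scheme is GeM, so we may assume that
$B\subset\Aff^s$ and $X\subset B\times\Aff^r$ are closed subschemes. Suppose that
$\#X_b(K)$ is unbounded.

\medskip\noindent{\bf Step 1: an infinite fiber.}
For each $i$ choose $b_i\in B(K)$ and points $x_{1,i},x_{2,i},\ldots$ of
$X_{b_i}(K)$, the first $i$ of which are distinct. Taking classes with respect to
$i$, put
\[
b=[b_i]\in B(F),\qquad x_j=[x_{j,i}]\in X_b(F)\quad(j=1,2,\dots).
\]
If $x_j=x_k$, then Lemma \ref{los}(1) gives $i\geq j,k$ with $x_{j,i}=x_{k,i}$, so
$j=k$. Thus the $x_j$ are distinct, and their Zariski closure in $X_b$ has an
irreducible component $Y$ of positive dimension. Give $Y$ the reduced structure.
The $x_j$ lying on $Y$ are dense in it. By Lemma \ref{dense}, each $Y^n$ is a
variety over $F$ in which $Y(F)^n$ is dense.

\medskip\noindent{\bf Step 2: spreading out.}
Let $A\subset F$ be a finitely generated $K$-subalgebra containing the coordinates
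of $b$ and the coefficients of a finite set of generators of the ideal of $Y$. Put
$T=\Spec A$. Then $b$ defines a morphism $T\to B$, and the generators define a
closed subscheme
\[
\cY\subset X\times_B T\qquad\text{with}\qquad \cY\otimes_A F=Y.
\]
After inverting a nonzero element of $A$, we may assume that $\cY\to T$ is flat,
and that all its fibers, like the generic one, are geometrically integral of
dimension $\dim Y$ \cite[6.9.1, 9.7.7, 9.2.6]{ega}.

\medskip\noindent{\bf Step 3: density in the fibered powers.}
Let $n\geq0$ and $V=\cY^n_T$. By flatness,
\[
\cO(V)\ \subset\ \cO(V)\otimes_A F\ =\ \cO(Y^n),
\]
so $V$ is integral. Suppose that $f\in\cO(V)$ vanishes on $V(K)$. By Lemma
\ref{los}(2) it vanishes on $V(F)$, which contains $Y(F)^n$. That set is dense in
$Y^n$, so $f=0$. Hence $V(K)$ is dense in $V$. By Lemma \ref{dense}, $V$ is a
variety and $V(K)$ is dense in $V_{\Kb}$. In particular $T$ and $\cY$ are
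varieties.

\medskip\noindent{\bf Step 4: the contradiction.}
Each fiber of $\cY\to T$ over a point of $T(\Kb)$ is a positive dimensional
subvariety of a fiber of $X\to B$, and so is of general type. For large $n$,
Conjecture H gives a dominant rational map $(\cY^n_T)_{\Kb}\dashrightarrow W$, with
$W$ of general type and $\dim W\geq n\dim Y>0$. Both $W$ and the map are defined
over a finite extension $K'$ of $K$. By Step 3, $W(K')$ is dense in $W$, contrary
to the weak Lang conjecture. \qed

\section{A refinement and an application}

\subsection{Proof of Theorem \ref{any}}
The two conjectures and the GeM hypothesis played no part in Steps 1--3. To exploit
this we use Siu's theorem \cite{siu}: in a smooth projective family of complex
varieties over a smooth connected base, every plurigenus of the fibers is constant.

\begin{lem}\label{siu}
Let $K$ be finitely generated over $\QQ$, and let $\cY\to T$ be a morphism of
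varieties over $K$ with geometrically integral fibers. Over some dense open subset
of $T$, either all fibers, including the generic one, are of general type, or none
is.
\end{lem}

\begin{proof}
Spread out a smooth projective model of the generic fiber. After shrinking $T$, we
may assume that $T$ is smooth and that $\cY\to T$ is fiberwise birational to a
smooth projective family. Embed $K$ in $\CC$. Then $T(\CC)$ is connected, and every
point of the scheme $T$ is the image of a complex point. Plurigenera do not change
under field extension, so Siu's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
We have $Z(U)\subset Z(X_b)$ for $U$ open in $X_b$, so we may again assume that $X$
and $B$ are affine. If the theorem fails, carry out Step 1 of \S\ref{main} with
every $x_{j,i}$ outside $Z(X_{b_i})$, and fix $j$ with $x_j\in Y(F)$. In Step 2,
include the coordinates of $x_j$ in $A$, so that $x_j$ is a section of $\cY\to T$.
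Invert one more element of $A$ so that the alternative of Lemma \ref{siu} holds
over all of $T$. If all fibers of $\cY\to T$ were of general type, Steps 3 and 4
would contradict the weak Lang conjecture. So none is.

Choose a tuple $a\in F^m$ which generates $A$ and begins with $(b,x_j)$. It embeds
$T$ as a closed subscheme of $\Aff^m$. Write $a=[a_i]$, with $a_i$ beginning with
$(b_i,x_{j,i})$. By Lemma \ref{los}(1), applied to the equations of $T$, some $a_i$
is a point $t\in T(K)$. This point maps to $b_i$, and the section $x_j$ takes the
value $x_{j,i}$ there. Thus $x_{j,i}$ lies on $\cY_t\subset X_{b_i}$, a positive
dimensional subvariety which is not of general type. This contradicts the choice of
$x_{j,i}$.
\end{proof}

\subsection{Uniformity in terms of the degree of the equations}
Theorem \ref{any} shows that in Theorem \ref{unif} only the fibers over $B(K)$ need
to be GeM. It can also be applied to the family of all systems of equations of a
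given size.

\begin{cor}
Assume the weak Lang conjecture and Conjecture H, and let $K$ be finitely generated
over $\QQ$. There is a number $N(K,r,d)$ such that every subscheme
$X\subset\mathbb{P}^r_K$ defined by forms of degree at most $d$ has at most
$N(K,r,d)$ rational points outside $Z(X)$.
\end{cor}

\begin{proof}
Such an $X$ can be defined by $\binom{r+d}{d}$ forms of degree exactly $d$, some
possibly zero. Apply Theorem \ref{any} with $B$ the affine space of their
coefficients.
\end{proof}

\end{document}
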